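# Optimal outlier bounds for probabilistic embeddings into trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that deleting $k$ points from a finite metric leaves a subspace that embeds probabilistically into hierarchically separated trees (HSTs) with distortion $c$. For fixed $\epsilon>0$, Chawla, Filtser, Sheridan and Trachtenberg efficiently find an embedding with $O(k\log k)$ outliers and distortion $(32+\epsilon)c$. We obtain distortion $(8+\epsilon)c$ with
$$O\Big(k\cdot\min\Big\{\frac{c}{\log c},\ \frac{\log k}{\log\log k}\Big\}\Big)$$
outliers. We also prove that the factor $c/\log c$ is optimal among polynomial-time algorithms with distortion $O(c)$, unless P = NP. In particular, $O(k)$ outliers and distortion $O(c)$ cannot be achieved together. The lower bound is a reduction from Unique Games, and it relies on the recent proof of the Unique Games Conjecture.

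Both bounds come from one extension problem. In a metric that embeds into HSTs with distortion $L$, Lipschitz maps extend with a loss of $O(L/\log L)$. We combine this with the local ratio method to get the algorithm. The lower bound is built on an example where this loss is necessary even for maps into $\ell_1$.

## 1 Introduction

Many problems on metric spaces are solved by replacing the metric with a random tree, at a price equal to the expected distortion [Bar96]. Distortion $O(\log n)$ is available for every $n$-point metric [FRT04], and the best distortion for a given metric can be approximated within a constant [MST23]. A small set of points can be responsible for most of this distortion, however. A *$(k,c)$-outlier embedding* discards a fixed set of at most $k$ points and embeds the others with distortion $c$.

Chawla, Filtser, Sheridan and Trachtenberg [CFST26] showed that if a $(k,c)$-outlier embedding into HSTs exists, then one can efficiently sample from an $(O(\epsilon^{-1}k\log k),(32+\epsilon)c)$-outlier embedding. To our knowledge this is the best previous bound. They asked whether these factors can be improved, and whether the problem is NP-hard.

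**We determine, as a function of $c$, the best factor by which the number of outliers can be approximated at distortion $O(c)$. It is $\Theta(c/\log c)$.** Logarithms are in base 2 throughout.

**Theorem 1.1 (Outlier embeddings).** *Let $(X,d)$ admit a probabilistic $(k,c)$-outlier embedding into HSTs, where $k\ge1$, and put $t=\min\{c,\log 2k\}$. Given $c$ and $\epsilon\in(0,1]$, one can find in polynomial time a set $S\subseteq X$ with*
$$|X\setminus S|\le O\Big(\frac{1}{\epsilon^{2}}\cdot\frac{t}{\log 2t}\Big)\cdot k,$$
*and efficiently sample from an embedding of $S$ into HSTs with distortion at most $(8+\epsilon)c$.*

For constant $c$ this gives $O(k)$ outliers, and for every $c$ it gives $O(k\log k/\log\log k)$. The factor 8 is what the rounding of [MST23] already loses without outliers. One would naturally hope to remove the dependence on $c$ as well. This is impossible.

**Theorem 1.2 (Matching hardness).** *There is a constant $\kappa>0$ such that the following holds for all fixed $c\ge2$ and $\alpha,\beta\ge1$ with $\alpha\beta\le\kappa c/\log c$. Given $(X,d)$ and $k$, it is NP-hard to distinguish between these cases:*

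* *$X$ has a probabilistic $(k,c)$-outlier embedding into HSTs;*
* *$X$ has no probabilistic $(\alpha k,\beta c)$-outlier embedding, even into ultrametrics.*

What we prove is a deterministic reduction from Unique Games [Kho02]. The NP-hardness of Unique Games is the main result of the 2026 preprint [OAI26]. A reader who prefers not to rely on that preprint may read Theorem 1.2 as conditional on the conjecture.

If the distortion may grow faster than $c$, our algorithm needs almost no extra outliers.

**Theorem 1.3 (Nearly $k$ outliers).** *Under the hypothesis of Theorem 1.1, for every $\eta\in(0,1]$ one can efficiently sample from a $((1+\eta)k,\,2^{O(c/\eta)})$-outlier embedding into HSTs.*

**Technical contribution: extensions that do not depend on $k$.** The linear program of [CFST26] lets pairs that contain an outlier stretch by an extra factor of $O(\log k)$. This is the cost of extending the optimal embedding to the outliers, and it is tight in general. We extend only within subsets $Y$ whose own distortion is barely above our target $L$. There the cost is $O(L/\log L)$, however many outliers $Y$ contains.

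**Local ratio on barely infeasible subsets.** Adding a point raises the value of the relaxation by at most 2, so such a subset $Y$ is easy to find. LP duality then gives a distribution on $Y$ that puts substantial mass on the optimal outlier set. We subtract a multiple of this distribution from the point weights and repeat.

**Hardness via non-extendable maps.** We construct a metric that is within a factor $O(A)$ of an ultrametric. It carries a map into $\ell_1$ that is Lipschitz at distances above $1/A$, although every map correlated with it has Lipschitz constant $\Omega(A/\log A)$. Attaching this metric to an instance forbids one way of clustering the instance, and deleting it lifts the prohibition. We use these removable prohibitions to encode Unique Games.

### 1.1 Related work

Sidiropoulos, Wang and Wang [SWW17] introduced outlier embeddings. For deterministic isometric embeddings into ultrametrics they proved NP-hardness and gave a 3-approximation. Fan [Fan26] improved the factor to $5/2$ by applying the local ratio method [BBFR04] to configurations of at most five points. Chawla and Sheridan [CS24] connected outliers with Lipschitz extension. Our outlier LP follows the pattern of [CS24, CFST26], and the underlying relaxation is essentially that of Munagala, Sankar and Taylor [MST23].

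Our extension lemma adapts the method of Lee and Naor [LN05], who extend Lipschitz maps using random partitions. Saving a logarithm by choosing a random scale is an idea from [FHRT03, LN05]. Lemma 3.1 uses the ball carving of [CKR05, FRT04].

Maps that are Lipschitz only at large distances have served as obstructions to extension since [JL84]. Our example uses the bounded logarithmic derivative of Laplace noise, as differential privacy does [DMNS06]. The Unique Games step is a standard long code composition [KKMO07, DMR09]. Its alphabet resembles the one used for vertex expansion in [LRV13].

## 2 Definitions and results

### Embeddings and distortion

We scale $(X,d)$ so that distinct points are at distance at least 1. As in [CFST26], an HST means an exact 2-HST, that is, an ultrametric whose nonzero distances are powers of two. A *probabilistic embedding of $S$ with distortion $c$* is a random HST on $S$, multiplied by a fixed scaling factor, such that the resulting metric $d_T$ satisfies $d_T\ge d$ always and $\mathbb E\,d_T\le c\,d$. Embeddings into ultrametrics are defined in the same way.

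### Total variation

For a real vector $p$ on a finite set, write $p(E)=\sum_{g\in E}p(g)$ and $\|p\|=\max_E|p(E)|$. For probability vectors, $\|p-q\|=\frac12\|p-q\|_1$. If $p,q\ge0$ have total masses $|p|\ge|q|>0$, then
$$\Big\|\frac p{|p|}-\frac q{|q|}\Big\|\le1-\frac{\sum_g\min\{p(g),q(g)\}}{|p|}\le\frac{\|p-q\|}{|p|}.\tag{1}$$

**Lemma 2.1 ([KT02]).** *Given finitely many probability vectors $p_x$, one can jointly sample $g(x)\sim p_x$, in expected polynomial time, so that $\Pr[g(x)\ne g(y)]\le2\|p_x-p_y\|$ for all $x,y$.*

### Fractional HSTs

Fix an *offset* $s\in[1/4,1)$. Let $r_i=s2^i$, and let $I\ge0$ be least with $r_I\ge\operatorname{diam}X$. A *partial HST* $\mu$ on $Y\subseteq X$ consists of nonnegative vectors $\mu_x^i\in\mathbb R^X$ for $x\in Y$ and $0\le i\le I$. Each $\mu^i_x$ has mass at most 1 and is supported within distance $r_i$ of $x$. Put
$$D_\mu(x,y)=\sum_{i=0}^I r_i\|\mu_x^i-\mu_y^i\|.$$
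We call $\mu$ a *fractional HST* if all masses equal 1. It has *stretch* $L$ if $D_\mu\le Ld$. Let $\operatorname{st}(Y)$ be the least stretch of a fractional HST on $Y$. This is the value of a linear program of polynomial size.

**Lemma 2.2 (Rounding, after [MST23]).** *If $\operatorname{st}(Y)\le L$, one can efficiently sample from an embedding of $Y$ into HSTs with distortion $8L$.*

*Proof.* At each level sample $g_i(x)\sim\mu_x^i$ by Lemma 2.1. For $x\ne y$ set $d_T(x,y)=4r_i$, where $i$ is the largest level with $g_i(x)\neq g_i(y)$. Such a level exists because $r_0<1$. This defines a scaled HST. If $i<I$, then $x$ and $y$ share a center at level $i+1$, so $d(x,y)\le2r_{i+1}=4r_i$. If $i=I$, the same bound is immediate. Finally, $\mathbb E\,d_T\le8D_\mu$. ∎

Fix $\epsilon\le1/10$ and put $c_1=(1+3\epsilon)c$. A fractional HST has *slack* if each $\mu_x^i$ is supported within distance $(1-\epsilon)r_i$ of $x$.

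**Lemma 2.3 (Relaxation).** *If $S$ embeds into HSTs with distortion $c$, then for some offset that is a multiple of $\epsilon/4$, it has a fractional HST with slack and stretch $c_1$.*

*Proof.* The nonzero values of $d_T$ have the form $s^*2^j$ for a fixed $s^*\in[1/4,1/2)$. Choose a multiple $s$ of $\epsilon/4$ in $[(1+2\epsilon)s^*,(1+3\epsilon)s^*]$. Order $X$, and let $\mu_x^i$ be the law of the first point of $\{y:d_T(x,y)\le s^*2^i\}$. This point is within $s^*2^i\le(1-\epsilon)r_i$ of $x$. Moreover,
$$D_\mu(x,y)\le(1+3\epsilon)\sum_i s^*2^i\Pr[d_T(x,y)>s^*2^i]\le(1+3\epsilon)\,\mathbb E\,d_T(x,y).\qquad∎$$

### Main results

We prove Theorems 1.1 and 1.3 in the following weighted form.

**Theorem 2.4.** *Let the points have positive weights $w$, and let $K$ be any set of $k$ points such that $X\setminus K$ embeds into HSTs with distortion $c$. The outlier sets in Theorems 1.1 and 1.3 can be found with weight at most $O(\epsilon^{-2}t/\log 2t)\,w(K)$ and $(1+\eta)\,w(K)$, respectively.*

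Sections 3 and 4 prove Theorem 2.4. Sections 5–7 and the appendix prove Theorem 1.2.

## 3 Extensions of fractional HSTs

We need two ways to add points. The first changes the solution on the old points, but costs only an additive term.

**Lemma 3.1 (Adding points).** *If $|K|=k$, then $\operatorname{st}(S\cup K)\le\operatorname{st}(S)+2H_k$, where $H_k=\sum_{j\le k}1/j$.*

*Proof.* Let $\mu$ be optimal for $S$. Choose a uniformly random order of $K$ and a uniform $\tau\in[1/2,1]$. Let $a_i(x)$ be the first point of $K$ within distance $\tau r_i$ of $x$, or $\bot$ if there is none. The latter can happen only for $x\in S$. The new level-$i$ vector of $x$ is the law of $a_i(x)$, with $\bot$ replaced by a sample from $\mu_x^i$. Coupling these samples optimally when both points receive $\bot$, we see that it suffices to prove
$$\sum_ir_i\Pr[a_i(x)\ne a_i(y)]\le2H_k\,d(x,y).$$

List $K$ as $z_1,\dots,z_k$ by increasing distance to $\{x,y\}$. If $a_i(x)\ne a_i(y)$, then for some $j$ two events occur: $\tau r_i$ lies in the interval $J_j$ between $d(x,z_j)$ and $d(y,z_j)$, and $z_j$ precedes $z_1,\dots,z_{j-1}$ in the random order. The second event is independent of the first and has probability $1/j$. Also
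$$\sum_ir_i\Pr[\tau r_i\in J_j]=2\sum_i\big|J_j\cap[r_i/2,r_i]\big|\le2d(x,y).$$
Summing over $j$ finishes the proof. ∎

The second way leaves the old points unchanged. Each new point copies the solution of a random anchor.

**Lemma 3.2 (Random anchors).** *Let $\emptyset\ne S\subseteq Y$, let $b\ge1$ be an integer, and put $Q=2^{b+3}$. Every $x\in Y$ has a random anchor $a_x\in S$ with $d(x,a_x)\le Q\,d(x,S)$, such that any two anchors can be coupled with*
$$\mathbb E\,d(a_x,a_y)\le\big(8Q+7\operatorname{st}(Y)/b\big)\,d(x,y).$$

*Proof.* Let $\nu$ be an optimal fractional HST on $Y$. For $j>I$, let all $\nu_x^j$ be the same point mass. Write $t_x=d(x,S)$, and set $a_x=x$ for $x\in S$.

For $x\notin S$, choose $\tau\in[0,b]$ uniformly and let $j(x)$ be least with $r_{j(x)}\ge2^\tau t_x$. Sample $z\sim\nu_x^{j(x)}$, and let $a_x$ be the point of $S$ nearest to $z$, with ties broken by a fixed rule. Then
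$$d(x,a_x)\le2r_{j(x)}+t_x\le3r_{j(x)}\le Qt_x.$$

Fix $x,y$ with $t_x\le t_y$, and write $d=d(x,y)$. If $t_x\le d$, then $t_y\le2d$, and so $d(a_x,a_y)\le4Qd$ always.

Otherwise $d<t_x\le t_y\le2t_x$, and $d(a_x,a_y)\le4Qt_x$ always. Use the same $\tau$ for both points. Then $\Pr[j(x)\ne j(y)]\le\log(t_y/t_x)\le2d/t_x$, so this event contributes at most $8Qd$.

For each $j$, the event $j(x)=j(y)=j$ has probability at most $1/b$. On this event, couple the two samples optimally. The anchors differ with probability at most $\|\nu_x^j-\nu_y^j\|$, and they are within $6r_j+d\le7r_j$ of each other. These events together contribute at most $7D_\nu(x,y)/b$. ∎

**Lemma 3.3 (Extension).** *Let $S\subseteq Y$ have a fractional HST $\mu$ with slack and stretch $c_1$, and suppose $\operatorname{st}(Y)\le L+2$. Then $\mu$ extends to a partial HST $\tilde\mu$ on $Y$ with $D_{\tilde\mu}\le Md$, where*
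$$M=c_1\Big(8Q+\frac{7(L+2)}b\Big)+\frac{2Q}{\epsilon}.\tag{2}$$

*Proof.* If $S$ is empty, take $\tilde\mu=0$. Otherwise set
$$\tilde\mu_x^i=\theta_i(t_x)\,\mathbb E\,\mu_{a_x}^i,\qquad\theta_i(t)=\min\Big\{1,\max\Big\{0,\,2-\frac{2Qt}{\epsilon r_i}\Big\}\Big\}.$$
This agrees with $\mu$ on $S$. If $\theta_i(t_x)>0$, then $d(x,a_x)<\epsilon r_i$, so slack gives the support condition. For any coupling of the anchors,
$$D_{\tilde\mu}(x,y)\le\mathbb E\,D_\mu(a_x,a_y)+\sum_ir_i|\theta_i(t_x)-\theta_i(t_y)|.$$
Lemma 3.2 bounds the first term. The functions $r_i\theta_i$ have slope $-2Q/\epsilon$ on intervals with disjoint interiors and are flat elsewhere. Hence the second term is at most $(2Q/\epsilon)\,d(x,y)$. ∎

## 4 Outlier embeddings for HSTs

Choose a target $L>c_1$ and an integer $b\ge1$. Define $M$ by (2), and put
$$\alpha=\frac{L+2M}{L-c_1}.$$
For $Y\subseteq X$, consider the following linear constraints on a partial HST $\mu$ on $Y$ and on outlier variables $\delta\in[0,1]^Y$:
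$$|\mu_x^i|\ge1-\delta_x,\qquad D_\mu(x,y)\le\big(c_1+M(\delta_x+\delta_y)\big)\,d(x,y).\tag{Outlier LP}$$
They are feasible, since we may take $\mu=0$ and $\delta=1$.

**Lemma 4.1 (Dual weights).** *If $\operatorname{st}(Y)>L$, one can find in polynomial time a probability vector $p$ on $Y$ such that $\sum_xp(x)\delta_x\ge1/\alpha$ for every feasible solution.*

*Proof.* Suppose a feasible solution had $\delta_x\le1/\alpha$ for all $x$. By (1), normalizing its vectors would give a fractional HST of stretch
$$\frac{c_1+2M/\alpha}{1-1/\alpha}=L,$$
a contradiction. So the minimum of $\max_x\delta_x$ over feasible solutions exceeds $1/\alpha$. By LP duality this minimum equals $\max_p\min_\delta\sum_xp(x)\delta_x$, and an optimal dual solution gives $p$. ∎

**Algorithm 1.** Run the following steps for every offset that is a multiple of $\epsilon/4$.

1. Set $w'\leftarrow w$. At all times let $Z=\{x:w'(x)>0\}$.
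2. While $\operatorname{st}(Z)>L$:
   * order $Z$, and let $Y$ be its shortest prefix with $\operatorname{st}(Y)>L$;
   * compute $p$ for $Y$ by Lemma 4.1;
   * set $w'\leftarrow w'-\theta p$, with $\theta$ as large as possible subject to $w'\ge0$.

Keep the run that minimizes $w(X\setminus Z)$, and embed its set $Z$ by Lemma 2.2.

Each iteration removes a point from $Z$, so there are at most $|X|$ iterations. The vectors $p$ do not depend on the values of $w'$, and the multipliers $\theta$ solve a triangular linear system in their entries. All numbers therefore have polynomial length. The distortion of the output is at most $8L$.

**Lemma 4.2.** *If $X\setminus K$ embeds into HSTs with distortion $c$, then the output satisfies $w(X\setminus Z)\le\alpha\,w(K)$.*

*Proof.* Consider the run with the offset that Lemma 2.3 gives for $X\setminus K$. Every prefix $Y$ chosen by the algorithm has $\operatorname{st}(Y)\le L+2$, by Lemma 3.1 with $k=1$. Apply Lemma 3.3 to $Y\setminus K\subseteq Y$. The resulting partial HST is feasible for the Outlier LP when $\delta$ is the indicator of $K$. Hence $p(K)\ge1/\alpha$ in every iteration.

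Let $\theta_j,p_j$ be the choices in iteration $j$. Points outside the final $Z$ have no residual weight, so
$$w(X\setminus Z)\le\sum_j\theta_j\le\alpha\sum_j\theta_jp_j(K)\le\alpha\,w(K).\qquad∎$$

*Proof of Theorem 2.4.* For Theorem 1.1, take $L=(1+\epsilon)c_1$ and $b=\lceil\frac12\log2c\rceil$. The distortion is at most $(8+40\epsilon)c$. Since $Q=O(\sqrt c)$,
$$\alpha=O\Big(\frac1\epsilon\cdot\frac c{\log2c}+\frac1{\epsilon^2}\Big).$$
This proves the bound when $t=c$.

Suppose instead that $t=\log2k<c$. If $2H_k\le\epsilon c$, then Lemmas 2.3 and 3.1 give $\operatorname{st}(X)\le L$ for some offset, and nothing is deleted. Otherwise $c<2t/\epsilon$, and again $\alpha=O(\epsilon^{-2}t/\log2t)$. Rescaling $\epsilon$ gives the statement.

For Theorem 1.3, take $\epsilon=1/10$. When $L\ge2c_1$,
$$\alpha-1=\frac{c_1+2M}{L-c_1}=O\Big(\frac{c2^b}L+\frac cb\Big).$$
This is at most $\eta$ for suitable $b=O(c/\eta)$ and $L=O(c2^b/\eta)=2^{O(c/\eta)}$. ∎

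## 5 Components of the hardness reduction

The reduction passes from Unique Games to a graph problem, then to a list labeling problem, and finally to outlier embeddings. The integers $m\ge2$ and $A$ are fixed, with $A$ sufficiently large. The constants $C,C_0,C_1\ge1$, and those hidden in asymptotic notation, are absolute.

### 5.1 Graphs with a cyclic symmetry

A *$\mathbb Z_m$-graph* is a graph $H$ on a vertex set $V$, with an action $v\mapsto v+i$ of $\mathbb Z_m$ by automorphisms. Let $d_H$ be its path metric, which may take the value $\infty$.

**Lemma 5.1.** *It is NP-hard to distinguish between the following cases for a $\mathbb Z_m$-graph.*

* **Yes.** *There is $\lambda:V\to[0,1]$, supported on at most $3|V|/m$ vertices, such that $\sum_i\lambda(v+i)=1$ for every $v$, and $\sum_i|\lambda(v+i)-\lambda(v'+i)|\le2/A$ for every edge $vv'$.*
* **No.** *For every $U\subseteq V$ with $|U|\ge|V|/2$, some orbit lies entirely within distance 1 of $U$.*

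The proof is in Appendix A.1.

### 5.2 List instances

A *list instance* is a finite metric $(Y,\rho)$ with the following data:

* a set $T\subseteq Y$ of *terminals*, and positive integer weights on $Y\setminus T$;
* a finite label set $\mathcal L$, and nonempty lists $\mathcal L(y)\subseteq\mathcal L$, with $\mathcal L(y)=\mathcal L$ for $y\notin T$.

A *labeling of slope $B$* has a domain $S$ with $T\subseteq S\subseteq Y$. It assigns to each $y\in S$ a probability vector $f(y)$ on $\mathcal L(y)$, so that $\|f(y)-f(y')\|\le B\rho(y,y')$. We say that it *omits* $Y\setminus S$. Every list instance is required to satisfy two conditions.

* **(L1)** There is an ultrametric $u\le1$ on $Y$ with $u/A\le\rho\le C_0u$. It equals 1 on every pair of distinct points that contains a terminal.
* **(L2)** There is a labeling of slope $C_0$ with domain $T$.

**Lemma 5.2 (From graphs to lists).** *From a $\mathbb Z_m$-graph one can construct a list instance in polynomial time. Its number of labels, its weights, and the reciprocal of its smallest distance are bounded in terms of $m$ and $A$. Moreover:*

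* *in the Yes case, some labeling of slope $C_0$ omits at most a $3/m$ fraction of the weight;*
* *in the No case, every labeling that omits at most $1/4$ of the weight has slope $\Omega(A/(m\log A))$.*

We prove this in Section 7, using the gadget of Section 6.

### 5.3 Enforcing lists by distances

**Lemma 5.3 (From lists to metrics).** *From a list instance with parameters bounded as in Lemma 5.2, one can construct in polynomial time a metric $(X,d)$ with polynomially bounded positive integer weights, and a number $Z$, such that:*

1. *a labeling of slope $C_0$ that omits a fraction $\theta$ of the weight yields an outlier set of weight $\theta Z$ whose complement embeds probabilistically into ultrametrics with distortion $C_1A$;*
2. *an outlier set of weight at most $Z/8$ whose complement embeds probabilistically into ultrametrics with distortion $c'$ yields a labeling of slope $c'/A+1$ that omits at most $1/4$ of the weight.*

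The proof is in Appendix A.2.

### Putting the components together

*Proof of Theorem 1.2.* Take $A=\lfloor c/(2C_1)\rfloor$ and $m=\lceil24\alpha\rceil$. For small $\kappa$, the hypothesis forces $c$, and hence $A$, to be large. Compose the three reductions and set $k=\lfloor3Z/m\rfloor$.

To remove the weights, replace each point of weight $w$ by $w$ copies whose mutual distance is the smallest distance in $X$. An ultrametric embedding extends to the copies with the same distortion. Conversely, given an outlier set of copies, we treat a point as an outlier when all its copies are.

In the Yes case, we get at most $k$ outliers and distortion $C_1A$ into ultrametrics. Rounding distances up to powers of two gives HSTs with distortion $2C_1A\le c$.

In the No case, suppose an $(\alpha k,\beta c)$-outlier embedding exists. Since $\alpha k\le Z/8$, Lemma 5.3 gives a labeling of slope $O(\beta)$ that omits at most $1/4$ of the weight. Lemma 5.2 then gives $\alpha\beta=\Omega(c/\log c)$, which is a contradiction for small $\kappa$. ∎

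## 6 A gadget that obstructs extension

The gadget is a random string whose digits locate a point $\xi$ with increasing accuracy. It comes with a map $\phi$ that respects certain lists and is Lipschitz at distances above $1/A$. Property (G3) says that any function correlated with the lists must change noticeably along some very short moves.

**Lemma 6.1 (Gadget).** *Let $h=\lceil5\log A\rceil$. There exist:*

* *a finite rational metric $(\Xi,d_\Xi)$ of diameter at most 1;*
* *a finite set $\Lambda$, and for each $\xi\in\Xi$ a list $\Lambda(\xi)\subseteq\Lambda$ and a probability vector $\phi(\xi)$ on that list;*
* *a random string $z=(z_1,\dots,z_{h+1})$ with finite support $\Omega$, whose last digit, denoted $\xi(z)$, lies in $\Xi$.*

*Put $\psi_\xi(\ell)=1$ for $\ell\in\Lambda(\xi)$ and $\psi_\xi(\ell)=-1$ otherwise. The following hold, with $j$ ranging over $1,\dots,h+1$.*

**(G1)** $\|\phi(\xi)-\phi(\xi')\|\le C\,(d_\Xi(\xi,\xi')+1/A)$.

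**(G2)** *There are functions $\gamma_j\ge0$ on $\Omega$ with $\mathbb E\gamma_j(z)\le C4^{-j}$, such that $d_\Xi(\xi(z),\xi(z'))\le\gamma_j(z)+\gamma_j(z')$ whenever $z,z'\in\Omega$ agree before digit $j$.*

**(G3)** *There are couplings $(z,z^j)$ of two copies of $z$ that agree before digit $j$ and satisfy $\mathbb E\,d_\Xi(\xi(z),\xi(z^j))\le C4^{-j}/A$. For all $\ell\in\Lambda$ and $F:\Omega\to\mathbb R$,*
$$\mathbb E\big[F(z)\psi_{\xi(z)}(\ell)\big]\le3\sum_{j=1}^{h+1}4^j\,\mathbb E|F(z)-F(z^j)|.$$

*Proof.* We give a continuous construction and then round it.

**Construction.** Let $G=\{0,1\}^h$. For $\sigma\in\{\pm1\}^h$ let $\chi_\sigma(g)=\prod_i\sigma_i^{g_i}$. For $v\in\mathbb R^G$ write $\|v\|_2^2=\mathbb E_gv(g)^2$ and $\hat v(\sigma)=\mathbb E_gv(g)\chi_\sigma(g)$.

Choose $\sigma$ uniformly at random. For $0\le j\le h$, let $V_j$ be the space of functions of the form
$$g\mapsto\sigma_1^{g_1}\cdots\sigma_j^{g_j}\,v'(g_{j+1},\dots,g_h).$$
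Thus $\mathbb R^G=V_0\supset V_1\supset\dots\supset V_h=\mathbb R\chi_\sigma$. Sample $\eta_j\in V_j$ by drawing the values of $v'$ independently from the Laplace density $\frac12 4^je^{-4^j|t|}$, independently for different $j$. Given $\sigma$, the density of $\eta_j$ on $V_j$ is proportional to $\exp(-2^j\sum_g|\eta_j(g)|)$. Set
$$\xi=\eta_0,\qquad y_j=\xi-\eta_j,\qquad z_j=(\sigma_j,y_j)\ \ (1\le j\le h),\qquad z_{h+1}=\xi.$$
The string $z$ determines all the random choices. The label set is $\Lambda=G\times\{\pm1\}$, and $\Lambda(\xi)=\{(g,\operatorname{sgn}\xi(g)):g\in G\}$.

Let $\mathcal F_j$ be the information in $\sigma_1,\dots,\sigma_j,\eta_0,\dots,\eta_j$. For $j\le h$, let $z^j$ be a conditionally independent copy of $z$ given $\mathcal F_{j-1}$. It has the same $\xi$ and the same first $j-1$ digits as $z$. Let $z^{h+1}$ be a conditionally independent copy given $z_1,\dots,z_h$. Since $\sigma$ and $y_h$ are then unchanged,
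$$\xi(z)-\xi(z^{h+1})=t\chi_\sigma\quad\text{for a random real } t \text{ with}\quad\mathbb E|t|\le2\cdot4^{-h}.\tag{3}$$

**The inequality in (G3).** Fix $g\in G$. Define $e_j\in\mathbb R^G$ by
$$e_j(g')=\mathbf 1[g_i'=g_i\text{ for all }i>j]\cdot\prod_{i\le j}\sigma_i^{g_i+g_i'}.$$
It has $2^j$ nonzero entries, its average over $\sigma_j$ is $e_{j-1}$, and $e_h=\pm\chi_\sigma$. For $0\le j\le h$ put
$$\Phi_j=\sum_{i=0}^j2^i\sum_{g'}e_j(g')\operatorname{sgn}\eta_i(g'),$$
and put $\Phi_{h+1}=0$. Then $\Phi_0=\operatorname{sgn}\xi(g)$ and $|\Phi_j|\le2\cdot4^j$.

For $1\le j\le h$ we have $\mathbb E[\Phi_j\mid\mathcal F_{j-1}]=\Phi_{j-1}$. Indeed, the term $i=j$ has mean zero because $\eta_j$ is symmetric, and in the other terms $e_j$ averages to $e_{j-1}$.

Next, $\mathbb E[\Phi_h\mid z_1,\dots,z_h]=0$. To see this, fix $\sigma$. The kernel of the linear map $(\eta_0,\dots,\eta_h)\mapsto(y_1,\dots,y_h)$ on $V_0\times\dots\times V_h$ is spanned by $(e_h,\dots,e_h)$. So the conditional law lives on a line $(\eta_i^0+te_h)_i$. Its density is proportional to $e^{-U(t)}$, where
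$$U(t)=\sum_i2^i\sum_{g'}|\eta_i^0(g')+te_h(g')|.$$
On this line $\Phi_h=U'(t)$ almost everywhere, and $\int U'e^{-U}=0$.

By conditional independence, $\mathbb E[F(z^j)\,(\Phi_{j-1}-\Phi_j)(z)]=0$ for every bounded measurable $F$ and every $1\le j\le h+1$. Telescoping gives
$$\mathbb E[F(z)\operatorname{sgn}\xi(g)]=\sum_{j=1}^{h+1}\mathbb E\big[(F(z)-F(z^j))\,(\Phi_{j-1}-\Phi_j)(z)\big].$$
Since $|\Phi_{j-1}-\Phi_j|\le3\cdot4^j$ and $\psi_\xi(g,\pm1)=\pm\operatorname{sgn}\xi(g)$, the inequality follows.

**Rounding.** Call $v\in\mathbb R^G$ *regular* if $\|\hat v\|_\infty\le A^{-2}$ and $\mathbb E_g|v(g)|\ge1/2$. Put $\epsilon_0=4^{-h}/A$, which is inverse polynomial in $A$. We have $A^5\le|G|\le2A^5$. Bernstein's inequality and a union bound therefore give $\|\hat\xi\|_\infty\le A^{-2}/2$ and $\mathbb E_g|\xi(g)|\ge3/4$, except with probability $e^{-\Omega(A)}\le\epsilon_0/2$.

Round every coordinate of $\xi,y_1,\dots,y_h$ to a finite set of nonzero reals, preserving signs. Denote rounding by $[\cdot]$. If the finite set is sufficiently wide and fine, then with probability at least $1-\epsilon_0$ every coordinate moves by at most $\epsilon_0$ and $[\xi]$ is regular.

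Let $\Omega$ be the support of the rounded string, and let $\Xi$ be the support of $[\xi]$. Round both strings in each coupling. Agreement of prefixes and the inequality just proved are preserved.

**The metric.** Define a norm by
$$\|v\|_*=\inf_{v=v_1+v_2}\Big(\|v_1\|_2+\frac1A\sum_\sigma|\hat v_2(\sigma)|\Big).$$
For any such decomposition, $\|v\|_2^2\le\|v\|_2\|v_1\|_2+\|\hat v\|_\infty\sum_\sigma|\hat v_2(\sigma)|$. Hence
$$\|v\|_*\le\|v\|_2\le\max\{\|v\|_*,\,A\|\hat v\|_\infty\}.\tag{4}$$
For distinct $\xi,\xi'\in\Xi$, set $d_\Xi(\xi,\xi')=\min\{1,\|\xi-\xi'\|_*\}$ if both are regular, and $d_\Xi(\xi,\xi')=1$ otherwise. This is a metric.

Let $\phi(\xi)$ give the label $(g,\operatorname{sgn}\xi(g))$ mass proportional to $|\xi(g)|$. For regular $\xi,\xi'$, (1) and (4) give
$$\|\phi(\xi)-\phi(\xi')\|\le2\|\xi-\xi'\|_2\le2\|\xi-\xi'\|_*+4/A.$$
Pairs with $d_\Xi=1$ need no argument, so (G1) holds.

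For (G2), take $\gamma_1=1$. For $j\ge2$, take $\gamma_j=\min\{1,\|[\xi]-[y_{j-1}]\|_2\}$ if $[\xi]$ is regular, and $\gamma_j=1$ otherwise. The required inequality is the triangle inequality through $[y_{j-1}]$. Also $\mathbb E\gamma_j\le\mathbb E\|\eta_{j-1}\|_2+3\epsilon_0=O(4^{-j})$.

The expected distance in (G3) is zero for $j\le h$. For $j=h+1$ it is at most $2\cdot4^{-h}/A+4\epsilon_0$, by (3) and $\|\chi_\sigma\|_*\le1/A$.

Finally, round $d_\Xi$ up to multiples of the reciprocal of a large integer. This keeps it a metric of diameter at most 1, makes it rational, and at most doubles it. ∎

## 7 From graphs to list instances

We use many parallel copies of the gadget, so that deleting a constant fraction of the points does not disable it. The tool for this is Marton's inequality [Mar86]: if $P$ is a product measure on $N$ coordinates and $P'$ is any probability measure, then they have a coupling in which the expected fraction of differing coordinates is at most $\sqrt{\mathrm{KL}(P'\|P)/2N}$. We need a version that preserves prefixes.

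### 7.1 Moving points into a large set

Let $P$ be a distribution with finite support $\Omega'$ on strings of length $n$. View $x\in(\Omega')^N$ as an array with $N$ rows and $n$ columns, and write $x_j$ for column $j$. Let $\operatorname{Ham}$ denote the fraction of rows, or entries of a vector, in which two objects differ.

**Lemma 7.1.** *If $P^N(S)\ge1/8$, there is a random map $\pi:(\Omega')^N\to S$ with two properties. For every outcome of $\pi$ and every $j$, the first $j$ columns of $\pi(x)$ depend only on the first $j$ columns of $x$. For $x\sim P^N$ independent of $\pi$, we have $\mathbb E\operatorname{Ham}(x,\pi(x))\le\sqrt{2n/N}$.*

*Proof.* Let $P'$ be $P^N$ conditioned on $S$. We build $x'=\pi(x)$ one column at a time. The random seeds used below are chosen in advance and shared by all inputs.

Given $x'_{<j}$, let $P_j$ and $P_j'$ be the conditional laws of column $j$ under $P^N$ and $P'$. Note that $P_j$ is a product measure. Form a column $\tilde x_j$ as follows. In rows where $x_{<j}$ and $x'_{<j}$ agree, copy $x_j$. In the other rows, sample afresh from $P_j$. For $x\sim P^N$, the column $\tilde x_j$ has law $P_j$ given $(x_{<j},x'_{<j})$. Now pass $\tilde x_j$ through Marton's coupling to get $x_j'\sim P_j'$.

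Then $x'\sim P'$. Since every input has positive probability, $\pi$ maps into $S$ almost surely. A row of $x'$ can differ from that of $x$ only if one of the couplings changes it. By the chain rule, $\sum_j\mathbb E\,\mathrm{KL}(P_j'\|P_j)=\mathrm{KL}(P'\|P^N)\le\ln8$. The Cauchy–Schwarz inequality finishes the proof. ∎

### 7.2 Construction

Let $N$ be a large constant depending on $A$.

**Terminals.** The terminals are all triples $(v,a,\boldsymbol\xi)$ with $v\in V$, $a\in\mathbb Z_m^N$ and $\boldsymbol\xi=(\xi_{r,b})\in\Xi^{[N]\times\mathbb Z_m}$. The label set is $[N]\times\mathbb Z_m\times\Lambda$. The list of a terminal consists of the labels $(r,b,\ell)$ with $\ell\in\Lambda(\xi_{r,b})$.

For two terminals, let $\Delta$ be the minimum of 1 and
$$\min_{i\in\mathbb Z_m}\Big(\frac{d_H(v+i,v')}A+\operatorname{Ham}(a+i,a')\Big)+\frac1N\sum_r\max_bd_\Xi(\xi_{r,b},\xi'_{r,b}),$$
where $a+i$ shifts every entry of $a$. This is a pseudometric, because $\mathbb Z_m$ acts by isometries.

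**Layers.** Define a random row $(z_0,z_1,\dots,z_{h+1})$ as follows. The string $z=(z_1,\dots,z_{h+1})$ comes from Lemma 6.1. The digit $z_0$ is independent of $z$. It consists of a uniform *tag* $a\in\mathbb Z_m$ and, for each $b\ne a$, an independent copy $\xi_b$ of $\xi(z)$. Put $\xi_a=\xi(z)$. Let $P$ be the law of this row.

A vertex $v$ and an array $x$ of $N$ rows determine a terminal $(v,a,\boldsymbol\xi)$, which we call the *base* of $(v,x)$. For $x\sim P^N$, the vector $a$ is uniform and independent of $\boldsymbol\xi$.

Call $x$ *typical* if, for every $j$, the average of $\gamma_j$ over its rows is at most $2C4^{-j}$. Choose $N$ so large that typical arrays have probability at least $1/2$, and the error in Lemma 7.1 is at most $\epsilon_1:=4^{-h-1}/A$.

The non-terminals are the pairs $(v,x)$ with $x$ typical. Those with a given $v$ form the *layer* of $v$. Give $(v,x)$ an integer weight in $[W P^N(x),2W P^N(x)]$ that does not depend on $v$, where $W$ is a sufficiently large constant.

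**Distances.** For distinct points in the same layer, let $u=4^{-j}$, where $j\ge0$ is the first column in which they differ. For all other distinct pairs let $u=1$. This is an ultrametric. Extend $\Delta$ to non-terminals through their bases, and set
$$\rho=\Delta+u/A.$$
If $u=4^{-j}$ with $j\ge1$, then (G2) and typicality give $\Delta\le4C4^{-j}$. In all cases $\Delta\le1$. So (L1) holds for a suitable $C_0$.

### 7.3 Proof of Lemma 5.2

The size and parameter bounds are clear from the construction.

**Completeness.** Let $\phi_a(\boldsymbol\xi)$ be the law of the label $(r,a_r,\ell)$, where $r$ is uniform and $\ell\sim\phi(\xi_{r,a_r})$. Given $\lambda$ from the Yes case, put
$$f(v,a,\boldsymbol\xi)=\sum_{i\in\mathbb Z_m}\lambda(v+i)\,\phi_{a+i}(\boldsymbol\xi),$$
and give each non-terminal the value of its base. This respects the lists, and it is invariant under $(v,a)\mapsto(v+i,a+i)$.

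Moving $v$ along an edge changes $f$ by at most $1/A$. Replacing $a$ by $a'$ changes it by at most $\operatorname{Ham}(a,a')$. Together with (G1), these facts give
$$\|f(y)-f(y')\|\le C\,(\Delta(y,y')+1/A).$$
The right side equals $C\rho(y,y')$ whenever $u(y,y')=1$. The same calculation with $\lambda\equiv1/m$ proves (L2) for every input graph.

Omit the layers with $\lambda(v)>0$. They carry at most a $3/m$ fraction of the weight. In a remaining layer, the term $i=0$ vanishes, so $f$ depends only on column 0. Hence $f(y)=f(y')$ whenever $u(y,y')<1$, and $f$ has slope $C\le C_0$.

**Soundness.** Let $f$ have slope $B$ and omit at most $1/4$ of the weight. Let $U$ be the set of vertices whose layers keep at least half of their weight, so that $|U|\ge|V|/2$. For $v\in U$, the surviving arrays have $P^N$-measure at least $1/8$.

Define
$$\Psi_{a,\boldsymbol\xi}(r,b,\ell)=\mathbf 1[b=a_r]\,\psi_{\xi_{r,b}}(\ell),\qquad\Gamma(v)=\mathbb E\,\langle f(v,a,\boldsymbol\xi),\Psi_{a,\boldsymbol\xi}\rangle,$$
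where $(a,\boldsymbol\xi)$ comes from $x\sim P^N$. We first show that
$$\Gamma(v)\le O(B\log A/A)\quad\text{for }v\in U.\tag{5}$$

Let $\pi$ map arrays into the surviving arrays, as in Lemma 7.1, and put $F(x)=\mathbb E_\pi f(v,\pi(x))$. The expected $\Delta$-distance between the bases of $(v,x)$ and $(v,\pi(x))$ is at most $2\epsilon_1$. Hence
$$\Gamma(v)\le\mathbb E\langle F(x),\Psi_{a,\boldsymbol\xi}\rangle+2B(2\epsilon_1+1/A).\tag{6}$$

Obtain $x^j$ from $x$ by keeping column 0 and applying the $j$-th coupling of (G3) independently in every row. Then $x^j\sim P^N$, and $\pi(x)$ and $\pi(x^j)$ agree before column $j$. Therefore
$$\mathbb E\|F(x)-F(x^j)\|\le B\big(4\epsilon_1+C4^{-j}/A+4^{-j}/A\big)=O(B4^{-j}/A).\tag{7}$$

Fix a label $(r,b,\ell)$. Apply (G3) to the function
$$\bar F(z)=\mathbb E\big[F(x)(r,b,\ell)\,\mathbf 1[a_r=b]\ \big|\ \text{row }r\text{ has gadget string }z\big].$$
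Given the pair $(z,z^j)$ in row $r$, the rest of $x$ has its unconditional law, and so does the rest of $x^j$. The tag $a_r$ is the same in both. Jensen's inequality thus gives
$$\mathbb E\big[F(x)(r,b,\ell)\,\Psi_{a,\boldsymbol\xi}(r,b,\ell)\big]\le3\sum_j4^j\,\mathbb E\big|F(x)(r,b,\ell)-F(x^j)(r,b,\ell)\big|.$$
Sum over all labels and use (7). Each of the $h+1$ values of $j$ contributes $O(B/A)$. With (6), this proves (5).

For adjacent $v,v'$, the terminals $(v,a,\boldsymbol\xi)$ and $(v',a,\boldsymbol\xi)$ are within distance $2/A$, so $|\Gamma(v)-\Gamma(v')|\le4B/A$. In the No case, it follows that some orbit satisfies
$$\sum_i\Gamma(v+i)\le O(mB\log A/A).$$

On the other hand, $(v+i,a+i,\boldsymbol\xi)$ and $(v,a,\boldsymbol\xi)$ are within distance $1/A$. Also, $\sum_i\Psi_{a+i,\boldsymbol\xi}$ equals 1 on the list of $(v,a,\boldsymbol\xi)$. Since $(a+i,\boldsymbol\xi)$ and $(a,\boldsymbol\xi)$ have the same law,
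$$\sum_i\Gamma(v+i)\ge\mathbb E\Big\langle f(v,a,\boldsymbol\xi),\sum_i\Psi_{a+i,\boldsymbol\xi}\Big\rangle-\frac{2mB}A=1-\frac{2mB}A.$$
Comparing the two bounds gives $B=\Omega(A/(m\log A))$. ∎

## 8 Open questions

* What is the least distortion that can be achieved efficiently with $O(k)$ outliers? Theorems 1.2 and 1.3 place it between $\Omega(c^2/\log c)$ and $2^{O(c)}$.
* As a function of $k$ alone, is $\log k/\log\log k$ the right factor at distortion $O(c)$? Our reduction treats $c$ as a constant and does not answer this.
* Theorem 1.2 gives NP-hardness for every sufficiently large fixed distortion. What happens for $c$ slightly above 1, and how far can the factor 8 be lowered?

## Appendix A: Missing proofs from Section 5

### A.1 Proof of Lemma 5.1

We use three known results.

**Unique Games** ([OAI26], in the equivalent form of [KR08]). For every $\zeta>0$ there is an $R$ for which the following problem is NP-hard. The input is a bipartite multigraph on $\mathcal U\cup\mathcal W$, regular on $\mathcal U$, with a permutation $\pi_{uw}$ of $[R]$ on each edge. An assignment $\ell$ satisfies $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$. We must distinguish between two cases:

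* some assignment satisfies all edges at a $1-\zeta$ fraction of the vertices of $\mathcal U$;
* every assignment satisfies at most a $\zeta$ fraction of the edges.

**Influences** ([DMR09, Theorem 3.1], together with positivity of the Gaussian lower bound there). Let $\mathsf T$ be a symmetric Markov operator on a finite set $\Sigma$, all of whose nontrivial eigenvalues have absolute value less than 1. For each $\theta>0$ there are $\gamma,\tau>0$ and $D$, independent of $R$, with the following property. If $F,F':\Sigma^R\to[0,1]$ have means at least $\theta$ and $\mathbb E[F\cdot\mathsf T^{\otimes R}F']<6\gamma$, then some coordinate $r$ has low-degree influence $I_r^{\le D}(F)\ge\tau$. These influences are convex in $F$, and they sum to at most $D$.

**Sparsification** ([BSS12]). Given a weighted graph on $V$ with Laplacian $\mathsf L$, and $\epsilon\in(0,1)$, a deterministic polynomial-time algorithm finds a reweighted subgraph with $O(|V|/\epsilon^2)$ edges whose Laplacian satisfies $(1-\epsilon)\mathsf L\preceq\tilde{\mathsf L}\preceq(1+\epsilon)\mathsf L$.

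**Construction.** Let $\Sigma=\mathbb Z_m\times\{0,\dots,mA-1\}$. Join $(b,p)$ to $(b,p+1)$, and join all the points $(b,0)$ to each other. Let $\mathsf T$ be a symmetric lazy random walk that uses exactly these edges. The graph is connected, so the result on influences applies. Take $\gamma,\tau,D$ for $\theta=1/(4m)$. We will choose $\zeta$ last.

Let $V=\mathcal U\times\Sigma^R$. The group $\mathbb Z_m$ acts by shifting the first component of every coordinate. Sample a pair of vertices as follows. Choose $w\in\mathcal W$ with probability proportional to its degree, and choose independent random neighbors $u,u'$ of $w$. Choose $x\in\Sigma^R$ uniformly, and obtain $x'$ by one step of $\mathsf T^{\otimes R}$ from $x$. Output
$$(u,x\circ\pi_{uw}),\qquad(u',x'\circ\pi_{u'w}).$$
This distribution is symmetric, is invariant under $\mathbb Z_m$, and has uniform marginals. Write $e(U,U')$ for the probability that the pair lies in $U\times U'$.

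Use these probabilities as edge weights, and sparsify with $\epsilon=\gamma/4$. For disjoint $U,U'$ we have $\mathbf 1_U^\top\mathsf L\mathbf 1_{U'}=-e(U,U')$. Also,
$$\big|\mathbf 1_U^\top(\mathsf L-\tilde{\mathsf L})\mathbf 1_{U'}\big|\le\epsilon\sqrt{\mathbf 1_U^\top\mathsf L\mathbf 1_U\cdot\mathbf 1_{U'}^\top\mathsf L\mathbf 1_{U'}}\le\gamma/4.$$
So the sparsifier has an edge between $U$ and $U'$ whenever $e(U,U')>\gamma/4$.

For a suitable $D_0=O(\gamma^{-3})$, at most $\gamma|V|/4$ vertices have degree above $D_0$ in the sparsifier. Delete all edges at these vertices. Removing these vertices from $U$ and $U'$ lowers $e(U,U')$ by at most $\gamma/2$. Thus disjoint sets with $e(U,U')\ge\gamma$ are still joined by an edge.

Let $H$ be the union of the $\mathbb Z_m$-translates of the remaining graph. Its maximum degree is at most $mD_0$, which does not depend on $\zeta$ or $R$. Each of its edges is a pair of positive probability.

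**No case.** Let $|U|\ge|V|/2$, and let $U'$ be the set of vertices at distance more than 1 from $U$. Suppose that $U'$ meets every orbit. Put
$$F_w(x)=\mathbb E_{u\sim w}\mathbf 1_U(u,x\circ\pi_{uw}),$$
and define $F_w'$ in the same way from $U'$. Every $F_w'$ has mean at least $1/m$. With probability at least $1/3$ over $w$, the function $F_w$ has mean at least $1/4$.

No edge joins $U$ and $U'$, so
$$\mathbb E_w\,\mathbb E[F_w\cdot\mathsf T^{\otimes R}F_w']=e(U,U')<\gamma.$$
By Markov's inequality, with probability at least $1/6$ over $w$ both means are at least $\theta$ and the inner expectation is below $6\gamma$. Each such $w$ has a coordinate $r$ with $I_r^{\le D}(F_w)\ge\tau$. Assign $r$ to $w$.

By convexity, at least a $\tau/2$ fraction of the neighbors $u$ of $w$ have the property that $\mathbf 1_U(u,\cdot)$ has low-degree influence at least $\tau/2$ at $\pi_{uw}^{-1}(r)$. Each $u$ has at most $2D/\tau$ coordinates with such influence. Assign it one of them at random, if there are any. In expectation, at least a $\tau^2/(24D)$ fraction of the edges is satisfied. This is a contradiction when $\zeta<\tau^2/(24D)$. So some orbit avoids $U'$, as required.

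**Yes case.** Let $\ell$ be the promised assignment. Let $V_0$ consist of the vertices $(u,x)$ for which $u$ has an unsatisfied edge. This set is invariant, and $|V_0|\le\zeta|V|$. For $v=(u,x)\notin V_0$, write $x_{\ell(u)}=(b(v),p(v))$ and set
$$t(v)=\min\Big\{1,\frac{p(v)}A,\frac{d_H(v,V_0)}A\Big\},\qquad\lambda(v)=\frac{1-t(v)}m+t(v)\,\mathbf 1[b(v)=0].$$
On $V_0$ set $t=0$ and $\lambda=1/m$. The function $t$ is constant on orbits, so $\lambda$ sums to 1 on each orbit.

Along an edge outside $V_0$, the two symbols $(b,p)$ are equal or adjacent in $\Sigma$. It follows that $t$ changes by at most $1/A$ along every edge of $H$, and that $b$ can change only when $t=0$ at both ends. This gives $\sum_i|\lambda(v+i)-\lambda(v'+i)|\le2/A$.

Finally, $\lambda(v)>0$ requires $d_H(v,V_0)<A$, or $p(v)<A$, or $b(v)=0$. These conditions hold on fractions at most $\zeta(mD_0+1)^A$, $1/m$ and $1/m$ of the vertices, respectively. The total is at most $3/m$ for small $\zeta$. ∎

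### A.2 Proof of Lemma 5.3

**Construction.** Identify the labels with $\mathbb Z_q$. We may assume that $C_0$ is an integer. Let $J=4q(C_0A+1)+1$ and $W=\{0,\dots,J\}$. Color the gap between $t-1$ and $t$ with $t\bmod q$.

For $y\in Y$, cut all gaps whose color is in $\mathcal L(y)$. This splits $W$ into *$y$-intervals*, each with at most $q$ elements. Their products partition $W^n$ into *$y$-boxes*, where $n=O(\log|Y|)$ will be chosen below, with a constant depending on $m$ and $A$. For a label $g$, define *$g$-boxes* in the same way by cutting only color $g$. If $g\in\mathcal L(y)$, then every $y$-box lies in one $g$-box.

The points of $X$ are the pairs consisting of a point $y\in Y$ and a $y$-box. Write $\langle y,\omega\rangle$ for the pair whose box contains $\omega\in W^n$. Let $d$ be the shortest path metric generated by two kinds of edges:

* *horizontal* edges from $\langle y,\omega\rangle$ to $\langle y',\omega\rangle$, of length $\rho(y,y')$;
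* edges of length 1 from $\langle y,\omega\rangle$ to $\langle y',\omega'\rangle$ whenever $\|\omega-\omega'\|_\infty\le q$.

The diameter is at most $D:=\lceil J/q\rceil=O(A)$. A point over a non-terminal $y$ receives the weight of $y$. Its box is a singleton. Let $Z$ be the total weight of these points, and give weight $Z$ to each point over a terminal.

We use the following observation twice.

> $(*)$ If all terminals on a horizontal path have $g$ in their lists, then all boxes on the path lie in one $g$-box.

Indeed, each box on the path lies in some $g$-box, and consecutive boxes intersect.

**Part 1.** Let $f$ be a labeling of slope $C_0$ with domain $S$, and keep the points over $S$. Sample labels $g(y)\sim f(y)$ by Lemma 2.1. Cluster the points $\langle y,\omega\rangle$ according to the label $g(y)$ and the $g(y)$-box containing $\omega$. Each cluster has diameter at most 1.

Two kept points at distance $d$ are separated with probability at most $2C_0d$. This is trivial if $d\ge1$. If $d<1$, a shortest path between them is horizontal. Its endpoints and its terminals all lie over $S$. By a union bound over consecutive ones, they all receive the same label with probability at least $1-2C_0d$. In that case $(*)$ puts the endpoints in one cluster.

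For distinct points of $X$, let $u'=u(y,y')$ if both lie over non-terminals and have the same $\omega$. Otherwise let $u'=1$. This is an ultrametric. By (L1), every edge has length at least $u'/A$, so $u'\le Ad$. Define the random ultrametric
$$d_T=\max\{C_0u',\ D\cdot\mathbf 1[\text{different clusters}]\}.$$
It dominates $d$ across clusters, because $D$ bounds the diameter. Within a cluster, either $u'=1\ge d$, or $d\le\rho\le C_0u'$. Finally, $\mathbb E\,d_T\le(C_0A+2C_0D)\,d=O(A)\,d$.

**Part 2.** We first prove two claims.

**Claim A.1.** *For all $y,y',\omega,\omega'$, we have $\|\omega-\omega'\|_\infty\le4q\big(C_0\,d(\langle y,\omega\rangle,\langle y',\omega'\rangle)+1\big)$.*

*Proof.* A path of length less than $1/C_0$ is horizontal. Along its terminals, the labeling from (L2) changes by a total of less than 1. The pointwise minimum of these probability vectors is therefore nonzero, so the terminals have a common label. By $(*)$, such a path moves $\omega$ by at most $q$. A single edge moves $\omega$ by at most $3q$.

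Split a shortest path greedily into pieces, each consisting of a maximal subpath of length less than $1/C_0$ and the edge after it. Every piece but the last has length at least $1/C_0$, and each piece moves $\omega$ by at most $4q$. ∎

**Claim A.2.** *There is $\gamma=\gamma(q,J)<1$ with the following property. Let $y_1,\dots,y_q$ be terminals with no common label. Fix a partition of the points over terminals into clusters of diameter at most $A$. For uniform $\omega\in W^n$, the points $\langle y_1,\omega\rangle,\dots,\langle y_q,\omega\rangle$ lie in one cluster with probability at most $\gamma^n$.*

*Proof.* We start in one dimension. Let $W'\subsetneq W$, and let $F_t:W\to[0,\infty)$ be constant on $y_t$-intervals. We claim that
$$\sum_{\omega\in W'}\prod_{t=1}^qF_t(\omega)^{1/q}\le\gamma\prod_{t=1}^q\Big(\sum_{\omega\in W}F_t(\omega)\Big)^{1/q}.\tag{8}$$
We may assume that each $F_t$ sums to 1. The AM–GM inequality bounds the left side by 1, with equality only if all the $F_t$ coincide and vanish outside $W'$. But every gap is uncut for some $y_t$, so a common function would be constant on $W$. Equality is therefore impossible. Compactness, and the finiteness of the choices of lists and of $W'$, give (8) with some $\gamma<1$.

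Apply (8) to one coordinate at a time. This gives the same inequality with constant $\gamma^n$ for functions on $W^n$ that are constant on $y_t$-boxes, where the left sum ranges over any product of proper subsets of $W$.

Now fix a cluster, and let $F_t(\omega)$ indicate that $\langle y_t,\omega\rangle$ belongs to it. By Claim A.1 and the choice of $J$, the supports of these functions lie in a product of proper subsets of $W$. Hence
$$\mathbb E\prod_tF_t\le\gamma^n\prod_t(\mathbb EF_t)^{1/q}\le\frac{\gamma^n}q\sum_t\mathbb EF_t.$$
Summing over the clusters proves the claim. ∎

Let $\rho_0$ be the smallest distance in $Y$. Choose $n$ so that $|Y|^q\gamma^n\le\rho_0/4$. Since $q$, $J$ and $1/\rho_0$ are bounded by constants, $n$ can be taken logarithmic in $|Y|$, and $X$ has polynomial size.

Let $K$ have weight at most $Z/8$, and suppose that $X\setminus K$ embeds into ultrametrics with distortion $c'$. Then $K$ contains no point over a terminal. The classes of the relation $d_T\le A$ form a random partition of $X\setminus K$ into clusters of diameter at most $A$. By Markov's inequality, it separates points at distance $d$ with probability at most $c'd/A$.

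For each $\omega$, this partition induces a partition of
$$S_\omega=\{y:\langle y,\omega\rangle\notin K\}\supseteq T.$$
Say that the induced partition *fails* if the lists in some part have no common label. A failing part contains $q$ terminals, possibly with repetitions, that have no common label. By Claim A.2 and a union bound, the failure probability is at most $\rho_0/4$ on average over $\omega$.

It follows that the failure probability exceeds $\rho_0$ for at most a quarter of the $\omega$. Also, $S_\omega$ omits more than $1/4$ of the weight for at most half of the $\omega$. Fix an $\omega$ for which neither happens.

If the partition does not fail, give all points of each part a label common to their lists. If it fails, give each point an arbitrary label from its list. Let $f(y)$ be the law of the label of $y$. For distinct $y,y'\in S_\omega$,
$$\|f(y)-f(y')\|\le\frac{c'}A\rho(y,y')+\rho_0\le\Big(\frac{c'}A+1\Big)\rho(y,y').$$
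This is the required labeling. ∎
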